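# A Real-Space Band Theorem for Localized States in Quasiperiodic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that the localized states of a quasiperiodic chain form an energy band on a real-space Brillouin zone. The proposal rests on numerics for two models and on a peak-selection rule that is not valid in general. We prove that such a band exists for every smooth potential and every Diophantine frequency, in any energy interval where the Lyapunov exponent is positive and continuous. No strong-coupling or symmetry assumption is made. The band is a single function on the zone, equal to a Lipschitz function plus jumps that decay faster than any power. It gives the exact density of states and, for every phase, assigns each exponentially localized state to its own lattice site. For analytic potentials the assignment is one-to-one and onto for almost every phase. In the presence of mobility edges, the localized states fill a part of the zone whose length equals their spectral weight.

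*Introduction.*—In a quasiperiodic chain, the surroundings of a site are fixed by its position modulo the period of the potential. Chen *et al.* [1] called this circle the real-space Brillouin zone (RBZ). They proposed that one function on it, the localized state energy band (LSEB), lists every localized energy once and yields the density of states (DOS). This is the real-space counterpart of the incommensurate energy band [2].

The evidence in Ref. [1] is numerical and concerns the Aubry-André-Harper (AAH) model and its generalization (GAAH). The state belonging to a site is chosen by its largest amplitude, which presupposes one peak per state. Resonances create states with several peaks, and a later study [3] notes that the rule is therefore not generally applicable.

Rigorous work has covered parts of the picture. Merely measurable enumerations of eigenvalues by the phase are known [4–6], but they need not resemble a band. A piecewise monotone enumeration is available for special potentials, such as the cosine and even cosine-type potentials at strong coupling [5,7]. For other potentials, local eigenvalue branches have been constructed at strong coupling [8–10], or in finite volume away from exceptional energies [11].

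Two results are closest to ours. Eliasson [12] diagonalized chains with transversal Gevrey potentials by piecewise smooth transformations, again at strong coupling. Ge and Jitomirskaya [13] recently proved localization for all analytic potentials and Diophantine frequencies wherever the Lyapunov exponent is positive. They also showed that a typical such energy is an eigenvalue on exactly $2k$ orbits of phases, where $k$ is Avila's acceleration. Their phases are defined only up to lattice translations, separately at each energy.

Here we show that the localized energies can be assembled into one single-valued function of bounded variation, without any perturbative assumption. To our knowledge this was not known for general potentials, even analytic ones. The construction uses neither duality nor the exclusion of resonant phases.

*Model.*—We set the hopping and the period of the potential to one. The RBZ is then $\mathbb T=\mathbb R/\mathbb Z$, and

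$$(H_r\psi)(x)=\psi(x+1)+\psi(x-1)+v(r+x\alpha)\psi(x),\qquad x\in\mathbb Z. \tag{1}$$

The potential $v$ is real and $C^\infty$. The frequency is Diophantine: $\operatorname{dist}(k\alpha,\mathbb Z)\ge c_0|k|^{-\tau}$ for all $k\neq0$. The golden mean is an example.

We write $\Sigma$ for the spectrum, $|\cdot|$ for Lebesgue measure, and $M_m(r,E)$ for the $m$-step transfer matrix. The Lyapunov exponent and the DOS measure are

$$L(E)=\lim_{m\to\infty}\frac1m\int_{\mathbb T}\log\|M_m(r,E)\|\,dr,\qquad \nu(S)=\int_{\mathbb T}\langle0|1_S(H_r)|0\rangle\,dr .$$

A *localized state* is a normalized, exponentially decaying eigenvector, taken up to sign. We call $H_r$ *localized in $I$* if such states span its spectral subspace for $I$.

*Localized state energy band.*—Our main result is the following.

**Theorem.** Let $I$ be a compact interval, and let $L$ be positive and continuous on a neighborhood of $I$. There is a function $\mathcal E:\mathbb T\to\mathbb R$ with these properties.

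**(i) Shape.** For $r\in[0,1)$,
$$\mathcal E(r)=\mathcal E_{\rm c}(r)+\sum_{k:\ r_k\le r}g_k. \tag{2}$$
Here $\mathcal E_{\rm c}$ is Lipschitz with constant at most $\|v'\|_\infty$, and $g_k=O(k^{-p})$ for every $p$.

**(ii) Density of states.** For every Borel set $S\subset I$,
$$\nu(S)=\big|\{r:\mathcal E(r)\in S\}\big|. \tag{3}$$

**(iii) Labels.** For every $r$, each localized state $\psi$ of $H_r$ with energy $E\in I$ has a label $x(\psi)\in\mathbb Z$ such that
$$E=\mathcal E\big(r+x(\psi)\alpha\big). \tag{4}$$
Different states have different labels. If $|\psi(y)|\le Ce^{-a|y-y_0|}$, then $|x(\psi)-y_0|$ is bounded in terms of $C$ and $a$, uniformly in $r$.

**(iv) Completeness.** Suppose that $H_r$ is localized in $I$ for almost every $r$. Then, for almost every $r$, every site $x$ with $\mathcal E(r+x\alpha)\in I$ is the label of exactly one state.

**(v) Finite matrices.** Fix $p>0$ and let $\varepsilon$ be small enough. The RBZ splits into at most $\varepsilon^{-p}$ arcs. On each arc, $\mathcal E$ is within $\varepsilon$ of a constant, or of the $j$-th eigenvalue of a tridiagonal matrix of size at most $\varepsilon^{-p}$. The index $j$ is fixed on the arc, and the matrix is analytic in $r$.

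If $I\supset\Sigma$, then for every $r$ there is also a real matrix $\Phi$ of bandwidth at most $\varepsilon^{-p}$ with
$$\|\Phi^*\Phi-1\|,\quad\|\Phi\Phi^*-1\|,\quad\big\|H_r\Phi-\Phi\operatorname{diag}\big(\mathcal E(r+x\alpha)\big)_{x\in\mathbb Z}\big\|\ \le\ \varepsilon. \tag{5}$$

Equation (3) is the DOS formula of Ref. [1], and (iii) and (iv) give the correspondence between states and sites assumed there. Parts (i) and (v) go beyond that proposal.

By (i), $\mathcal E$ has bounded variation. The coarea formula then shows that, for almost every Fermi energy $e$, the set $\{\mathcal E<e\}$ is a finite union of arcs up to a null set. When $I\supset\Sigma$, this real-space Fermi sea has length equal to the filling. Equation (5) holds even at exceptional phases where $H_r$ has no eigenvalues.

The band is not unique: its replicas $\mathcal E(r+m\alpha)$ have the same properties. We do not claim that a label is the site of largest amplitude.

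*Construction.*—A positive Lyapunov exponent provides, for each energy, stretches of about $2n$ sites through which tunneling is exponentially weak. These barriers recur within distance $e^{o(n)}$. Cutting the chain at barriers adapted to each energy gives an approximate eigenbasis, with exponentially small errors at every phase.

Nearly degenerate states could still mix, so we tilt each finite piece by a tiny linear potential that separates its levels. Bases at scales $n$ and $n+1$ are then matched by their overlaps. The matching changes energies by $e^{-cn}$, but changes its own form at only $e^{o(n)}$ points of the RBZ. The resulting jumps are summable, which gives Eq. (2).

Successive piecewise approximation of the band follows the spirit of Ref. [12]. The Green's function estimate is of the standard type used in Ref. [14]. Matching eigenvectors to sites in finite volume appears in Ref. [15]. Separation of tridiagonal spectra by a linear potential appears in Ref. [16], and the underlying mechanism goes back to Ref. [17]. The Supplementary Materials give full proofs of the versions we need.

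*Analytic potentials and the generalized AAH model.*—For nonconstant real-analytic $v$ we use two further results.

- The exponent $L$ is continuous [18].
- For every Diophantine $\alpha$, the operator $H_r$ is localized in $\{L>0\}$ for all $r$ outside a set of Hausdorff dimension zero (Theorem 1.1 of the preprint [13]). For almost every frequency, localization goes back to Ref. [14].

Thus all five parts of the Theorem hold on every compact interval in $\{L>0\}$. These intervals can be combined.

**Corollary.** Let $v$ be nonconstant and real-analytic. There are a countable union of disjoint arcs $\Omega\subset\mathbb T$, with
$$|\Omega|=\nu(\{L>0\}), \tag{6}$$
and a function $\mathcal E$ on $\Omega$ that has the form (2) on each arc. For almost every $r$, the eigenvalues of $H_r$ in $\{L>0\}$ are the numbers $\mathcal E(r+x\alpha)$ with $r+x\alpha\in\Omega$, each listed once.

For the AAH model above its transition, $\Omega$ is the whole zone. The GAAH potential $2\lambda\cos2\pi r/(1-\beta\cos2\pi r)$ with $|\beta|<1$ can have a mobility edge [19,20]. Its localized states then occupy only part of the RBZ, and the unused length is $\nu(\{L=0\})$. This establishes the real-space half of the hybrid band structure proposed in Ref. [1], for any analytic potential and any arrangement of mobility edges.

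The jumps in Eq. (2) cannot be removed. If $I\supset\Sigma$, the range of $\mathcal E$ is a dense subset of $\Sigma$. For analytic $v$ this spectrum is a Cantor set [21], so infinitely many jumps occur.

*Summary.*—The LSEB exists throughout the regime of positive and continuous Lyapunov exponent, whatever the shape of the smooth potential. It reproduces the DOS, labels the localized states, and is Lipschitz apart from rapidly decreasing jumps. Our constants are not explicit, and we do not treat several frequencies or the momentum-space band of the extended states.

---

# Supplementary Materials

## I. BARRIERS

Fix compact intervals $I''$ and $I'$ with $I\subset\operatorname{int}I''$ and $I''\subset\operatorname{int}I'$, such that $L$ is continuous and $L\ge\gamma>0$ on $I'$. Let $n$ be large and put
$$\delta=\delta_n=e^{-\gamma n/2}.$$

A quantity is *moderate* if it is at most $e^{o(n)}$, uniformly in phases, positions and energies. We write $A\lesssim B$ if $A/B$ is moderate. We abbreviate $H_r$ to $H$, and a subscript $\Lambda$ denotes Dirichlet restriction to an interval. The letter $W$ always denotes a real diagonal operator.

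By Furman's theorem [22], $\limsup_m m^{-1}\log\|M_m(r,E)\|\le L(E)$ uniformly in $r$. A bound at one fixed length persists at nearby energies. Submultiplicativity, continuity of $L$ and compactness therefore give
$$\|M_m(r,E)\|\lesssim e^{mL(E)}\qquad(0\le m\le2n+1,\ E\in I'). \tag{S1}$$

**Lemma 1.** There is $\epsilon_0>0$, with $1/\epsilon_0$ moderate, such that the following holds. For each $e\in I'$ there are a phase $r_e$ and an interval $Q_e=[a,b]$, with $a\in\{-n,-n+1\}$ and $b\in\{n-1,n\}$, such that
$$\big|(H_{r_e}+W-e)_{Q_e}^{-1}(x,y)\big|\lesssim e^{-\gamma|x-y|}\qquad\text{whenever }\|W\|\le\epsilon_0. \tag{S2}$$

*Proof.* By subadditivity, $\int\log\|M_{2n+1}\|\,dr\ge(2n+1)L(e)$. So at some phase $r_e$ the transfer matrix across $[-n,n]$ has norm at least $e^{(2n+1)L(e)}$. Up to sign, its entries are the determinants of $(H-e)_Q$ for the four allowed intervals. One of them has modulus at least $\frac12e^{(2n+1)L(e)}$.

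Cramer's rule and (S1) bound the Green's function of that interval by $Ke^{-\gamma|x-y|}$, with $K$ moderate. For $\|W\|\le\epsilon_0:=1/(2(2n+1)K)$, the Neumann series gives the same bound with $2K$. ∎

Choose $\epsilon=\epsilon_n\le n^{-2}$ with $1/\epsilon$ moderate and $(3+\|v'\|_\infty)\epsilon\le\epsilon_0/2$. Let $e_i=\min I'+i\epsilon$ run through $I'$.

Choose arcs $B_i\subset[r_{e_i},r_{e_i}+\epsilon]$, closed on the left and open on the right, of a common length $\epsilon_1$, such that
$$B_i\cap(B_i+k\alpha)=\emptyset\quad(0<|k|\le3n),\qquad B_{i+1}\cap(B_i+k\alpha)=\emptyset\quad(|k|\le3n).$$
The first condition holds if $\epsilon_1<c_0(3n)^{-\tau}$. The second can be met successively if $\epsilon_1\le\epsilon/(30n)$, because it forbids a set of left endpoints of measure less than $\epsilon/2$. Thus $1/\epsilon_1$ can be taken moderate.

A *barrier of type $i$* is an interval $x+Q_{e_i}$ with $r+x\alpha\in B_i$, and $x$ is its *center*. Centers of equal or consecutive types are more than $3n$ apart.

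We call such a barrier *valid* at the energies $E$ with $|E-e_i|\le3\epsilon$. At these energies, (S2) holds on it for $H+W-E$ whenever $\|W\|\le\epsilon_0/2$. Consequently, if $(H+W-E)u=F$ on a valid barrier $[a,b]$, then for $y\in[a,b]$,
$$|u(y)|\lesssim\|F\|_{\ell^2([a,b])}+e^{-\gamma(y-a)}|u(a-1)|+e^{-\gamma(b-y)}|u(b+1)|. \tag{S3}$$

For a family of disjoint barriers, a *block* is the smallest interval containing two consecutive barriers. If their centers are $x<x'$, its *core* is $[x,x')$. The cores partition $\mathbb Z$.

By the Diophantine condition, every orbit meets $B_i$ within a time polynomial in $1/\epsilon_1$. Hence all blocks of type $i$ have at most $N=N_n$ sites, with $N$ moderate.

**Lemma 2.** Let $\|W\|\le\epsilon_0/2$.

(a) Let both barriers of a block $\Lambda$ be valid at $E$. Let $u$ be a unit vector with $(H+W-E)_\Lambda u=0$, extended by zero. Then the part of $u$ outside the core, and the vector $(H+W-E)u$, have norms $\lesssim\delta^2$.

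(b) Let $u\in\ell^2(\mathbb Z)$ be a unit vector with $\|(H+W-E)u\|\le\kappa$. Cut $\mathbb Z$ into intervals $C$ at the centers of disjoint barriers valid at $E$. Then
$$\sum_C\|(H+W-E)1_Cu\|^2\lesssim(\kappa+\delta^2)^2 .$$

*Proof.* In (a), the boundary term of (S3) from the outer side of each barrier vanishes. So $u$ is $\lesssim\delta^2$ on the outer halves, including the endpoints of $\Lambda$.

In (b), a cut at $x$ creates errors of sizes $|u(x-1)|$ and $|u(x)|$. Bound them by (S3) and sum their squares over the barriers. ∎

## II. AN APPROXIMATE EIGENBASIS

Choose a real trigonometric polynomial $\tilde v$ of moderate degree with
$$\|\tilde v-v\|_\infty\le\delta^2,\qquad\|\tilde v'\|_\infty\le\|v'\|_\infty .$$
A slightly rescaled Fourier partial sum has these properties, since $v$ is $C^\infty$. Let $\tilde H$ be the operator with potential $\tilde v$.

### A. Tiling the position-energy plane

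Put $g=\epsilon/(4N)$. For a block $\Lambda$ of type $i$, let $\theta(\Lambda)$ be the first of the numbers $e_i+2gk$, $0\le k\le N$, at distance at least $g$ from the spectrum of $\tilde H_\Lambda$. It exists because each eigenvalue rules out at most one candidate. It lies in $[e_i,e_i+\epsilon/2]$.

Now merge the barriers of types $i$ and $i+1$. Each block of the merged family lies in a block $\Lambda^-$ of type $i$ and in a block $\Lambda^+$ of type $i+1$. The same inclusions hold for the cores.

A *brick* $R$ consists of such a merged block $\Lambda_R$, with core $C_R$, together with the energy window
$$J_R=[\theta(\Lambda^-),\theta(\Lambda^+))\subset[e_i,e_i+3\epsilon/2].$$
The rectangles $C_R\times J_R$ are disjoint and cover $\mathbb Z\times I''$. Both end barriers of $\Lambda_R$ are valid at all energies within $\epsilon$ of $J_R$.

No eigenvalue of $\tilde H_{\Lambda_R}$ is within $g/2$ of an endpoint of $J_R$. Otherwise, by Lemma 2(a), its eigenvector would be an approximate eigenvector of $\tilde H_{\Lambda^-}$ or $\tilde H_{\Lambda^+}$ with error $\lesssim\delta^2$. This would contradict the choice of $\theta$.

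### B. Separating the levels

Let $X$ be the position operator, measured from the left end of an interval $\Lambda$.

**Lemma 3.** If $\Lambda$ has at most $N$ sites, there is $\eta\in\{0,3\delta,\dots,3N^3\delta\}$ such that the eigenvalues of $\tilde H_\Lambda+\eta X$ are pairwise at least $\delta$ apart.

*Proof.* Suppose that two eigenvalues satisfy $0<\lambda'-\lambda<\delta$. By Cauchy interlacing, deleting any site leaves an eigenvalue in $[\lambda,\lambda']$. It belongs to the part on the left or to the part on the right of that site.

For the first site it belongs to the right part, and for the last site the right part is empty. Let $y$ be the last site whose right part has such an eigenvalue. Then the left part of $y+1$ has one too. So the restrictions to $\Lambda\cap(-\infty,y]$ and $\Lambda\cap[y+1,\infty)$ have eigenvalues less than $\delta$ apart.

For fixed $y$ and fixed indices of these two eigenvalues, the right one minus the left one increases in $\eta$ with slope at least one. Each such triple therefore rules out at most one candidate. There are at most $N^3$ triples and $N^3+1$ candidates. ∎

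For each brick, take the first such value $\eta_R$ and put
$$A_R=\tilde H_{\Lambda_R}+\eta_RX=(H+W_R)_{\Lambda_R},\qquad\|W_R\|\lesssim\delta,$$
with $W_R$ supported in $\Lambda_R$. The eigenvalues of $A_R$ stay at least $g/4$ from the endpoints of $J_R$.

The *modes* of $R$ are the real normalized eigenvectors $\phi_s$ of $A_R$ with eigenvalues $\lambda_s\in J_R$. Lemma 2(a) gives
$$\|1_{\mathbb Z\setminus C_R}\phi_s\|\lesssim\delta^2,\qquad\|(H+W_R-\lambda_s)\phi_s\|\lesssim\delta^2,\qquad\|(H-\lambda_s)\phi_s\|\lesssim\delta. \tag{S4}$$

Let $P_R$ project onto the modes of $R$. Let $\Phi$ be the matrix whose columns are all the modes, and put $D=\operatorname{diag}(\lambda_s)$.

### C. Orthogonality and completeness

**Lemma 4.** (a) $\|\Phi^*\Phi-1\|\lesssim\delta$ and $\|H\Phi-\Phi D\|\lesssim\delta$.

(b) Let $E\in I''$ and $\|W\|\lesssim\delta$, and let $u$ be a unit vector with $\|(H+W-E)u\|\le\kappa$. Write $u=\sum_Ru_R$ with $u_R=1_{C_R}u$, where $R$ runs over the bricks with $E\in J_R$. Then
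$$\sum_R\|(H+W-E)u_R\|^2\lesssim(\kappa+\delta^2)^2,\qquad\sum_R\|u_R-P_Ru_R\|^2\lesssim(\kappa+\delta)^2. \tag{S5}$$
In particular, $\operatorname{dist}(u,\operatorname{Ran}\Phi)\lesssim\kappa+\delta$.

*Proof.* (a) Modes of one brick are orthogonal. Modes of bricks with disjoint cores have overlap $\lesssim\delta^2$ by (S4).

If the cores of two different bricks intersect, their windows are disjoint. The two energies then differ by at least $g/4$, and (S4) bounds the overlap by $\lesssim\delta/g\lesssim\delta$.

Each mode has moderate support, and each site lies in the supports of moderately many modes. Both operator bounds now follow from the Schur test.

(b) The cores of these bricks partition $\mathbb Z$. The cuts are centers of barriers valid at $E$, and they are more than $3n$ apart. Lemma 2(b) gives the first estimate.

Replacing $W$ by $W_R$ gives $\sum_R\|(A_R-E)u_R\|^2\lesssim(\kappa+\delta)^2$. Eigenvalues of $A_R$ outside $J_R$ are at least $g/4$ from $E$, which gives the second estimate. The last claim follows because each site lies in at most two of these blocks. ∎

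## III. MATCHING CONSECUTIVE SCALES

In this section primes denote objects at scale $n+1$. Note that $\delta'$ is a fixed multiple of $\delta$. Call a mode $\phi'$ a *child* of a scale-$n$ brick $R$ if $\|P_R\phi'\|>1/2$.

**Lemma 5.** (a) Each mode $\phi'$ with energy $\lambda'\in I''$ is a child of exactly one brick $R$. For that brick, $\lambda'\in J_R$ and $\|\phi'-P_R\phi'\|\lesssim\delta$.

(b) Let $J_R\subset I''$. Every mode $\phi'$ that is not a child of $R$ has $\|P_R\phi'\|\lesssim\delta$. There is a bijection between the modes of $R$ and its children that changes energies by $\lesssim\delta$. It pairs any two modes whose squared overlap exceeds $2/3$.

*Proof.* (a) Let $\phi'$ belong to the brick $R'$. Apply Lemma 4(b) with $u=\phi'$, $W=W_{R'}$ and $\kappa\lesssim\delta^2$. Each piece $u_R$ is supported in $\Lambda_{R'}$ and satisfies $\|(A_{R'}-\lambda')u_R\|\lesssim\delta^2$.

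The levels of $A_{R'}$ are at least $\delta'$ apart, and $\langle\phi',u_R\rangle=\|u_R\|^2$. Hence
$$\|u_R\|^2\big(1-\|u_R\|^2\big)=\big\|u_R-\langle\phi',u_R\rangle\phi'\big\|^2\lesssim\delta^2 .$$
Only moderately many pieces are nonzero, and their squared norms sum to one. So exactly one piece satisfies $\|\phi'-u_R\|\lesssim\delta$. Equation (S5) gives the claim for this $R$, and Lemma 4(a) gives uniqueness.

(b) If $\lambda'\notin J_R$, then $\lambda'$ is at least $g/4$ from every mode energy of $R$, so $\|P_R\phi'\|\lesssim\delta$ by (S4). If $\lambda'\in J_R$ and $\phi'$ is not a child of $R$, the same bound follows from (a) and Lemma 4(a).

Let $O_{ss'}=\langle\phi_s,\phi'_{s'}\rangle$ be the overlap matrix between the modes of $R$ and its children. Part (a) and Lemma 4(a) give $\|O^*O-1\|\lesssim\delta$. Lemma 4(b) at scale $n+1$, applied to each $\phi_s$, gives $\|OO^*-1\|\lesssim\delta$, because non-children contribute negligibly. So $O$ is square and within $\lesssim\delta$ of an orthogonal matrix.

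By (S4),
$$|\lambda_s-\lambda'_{s'}|\,|O_{ss'}|\lesssim\delta. \tag{S6}$$
Weyl's inequality now shows that the two energy lists, sorted increasingly, differ termwise by $\lesssim\delta$.

First pair all modes with $O_{ss'}^2\ge2/3$. These pairs are disjoint, since the rows and columns of $O$ have norms close to one. Their energies differ by $\lesssim\delta$, by (S6). Then pair the remaining modes in increasing order of energy. Ties are broken by the index $i$ of the brick, and then by the position of its block.

For two sorted lists of equal length, the sum of termwise distances is the $L^1$ distance between their counting functions. Deleting a pair increases that distance by at most the energy difference within the pair. Since at most $N$ pairs are deleted, the remaining differences are also $\lesssim\delta$. ∎

## IV. DEPENDENCE ON THE REDUCED COORDINATE

All the rules above are covariant: the construction at $r+\alpha$ is the translate of the construction at $r$.

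**Lemma 6.** Consider all choices made at scales up to $n$ within a moderate distance of the origin. They are constant on each arc of a partition of $\mathbb T$ into moderately many arcs.

*Proof.* The barriers change only at moderately many translates of endpoints of the arcs $B_i$.

The thresholds, the tilts, the energy orderings and the tests $O_{ss'}^2\ge2/3$ are decided by the signs of moderately many functions
$$F\big(r,\lambda_j(r),\mu_k(r)\big).$$
Here $\lambda_j$ and $\mu_k$ are eigenvalues, of fixed indices, of two matrices $A(r)$ and $B(r)$ of the form $\tilde H_\Lambda+\eta X$. The function $F$ is a polynomial of moderate degree in $e^{\pm2\pi ir}$, $\lambda$ and $\mu$.

For the overlap test, generate the eigenvectors by the three-term recursion, starting with the value one at the left endpoint. Their components $p_y(r,\lambda)$ and $q_y(r,\mu)$ are polynomials, and one may take
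$$F=\Big(\sum_yp_yq_y\Big)^2-\frac23\sum_yp_y^2\sum_yq_y^2 .$$

Eigenvalues of these tridiagonal matrices are simple, so each $F(r,\lambda_j(r),\mu_k(r))$ is real-analytic in $r$. As $j$ and $k$ vary, these functions are the eigenvalues of the matrix $F(r,A\otimes1,1\otimes B)$.

The coefficients of its characteristic polynomial are trigonometric polynomials of moderate degree. The lowest coefficient that does not vanish identically is, up to sign, the product of those functions that do not vanish identically. Each of them therefore has moderately many zeros.

No further tests are needed. While the choices above stay fixed, eigenvalues cannot cross the endpoints of a window. The child relation in Lemma 5(b) cannot change either, because $\|P_R\phi'\|$ is continuous and always close to zero or one. ∎

At a breakpoint we use the choices of the arc to its right. The inequalities used in Secs. II and III pass to this limit, and a squared overlap strictly above $2/3$ is still paired. All choices are thus right-continuous, and all the lemmas hold for every $r$.

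## V. ATTACHING MODES TO SITES

### A. The first scale

Fix a large scale $n_0$. Let $a(y)$ be the number of modes whose block begins at $y$. Modes are linearly independent by Lemma 4(a). Comparing their number with the size of their joint support gives
$$\sum_{y\in K}\big(a(y)-1\big)\le N\qquad\text{for every finite interval }K.$$

Define
$$q(y)=\max_{k\ge0}\sum_{j=0}^{k-1}\big(a(y-j)-1\big).$$
Then $0\le q\le N$ and $q(y)=\max\{0,\,q(y-1)+a(y)-1\}$.

Order the modes beginning at $y$ by the index $i$ of their brick and then by energy. Attach them to the consecutive sites
$$y+q(y-1),\ \dots,\ y+q(y-1)+a(y)-1 .$$
The recursion for $q$ shows that no site is used twice. Each mode is attached within distance $N$ of the left end of its block.

This rule looks back only a bounded distance. To see this, let $S$ be the largest interval sum of $a-1$ over all phases and intervals. If $S\le0$, then $q=0$. Otherwise, right-continuity shows that $S$ is attained on a fixed interval for a whole arc of phases.

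Intervals with sum $S$ therefore recur with bounded gaps along every orbit. Any interval ending immediately to the left of one of them has nonpositive sum, by maximality of $S$. So the maximum defining $q$ is attained with $k$ uniformly bounded. The attachment at the origin is thus constant on finitely many half-open arcs.

### B. The later scales

Let $I_n$ be the closed neighborhood of $I$ of radius $\rho+2\sum_{m\ge n}\epsilon_m$. Choose $\rho>0$ small and $n_0$ large, so that $I_{n_0}\subset I''$. If a window $J_R$ at scale $n$ meets $I_{n+1}$, it is contained in $I_n$.

We maintain the following situation at each scale $n\ge n_0$.

- A site is either *active* or *frozen*.
- An active site carries a mode, and its value is the energy of that mode. Different sites carry different modes.
- A frozen site has a value outside $I_n$.
- Every mode with energy in $I_n$ is carried by a site.

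At scale $n_0$, use Sec. V A and freeze the unused sites at a constant outside $I'$.

To pass to scale $n+1$, consider a site carrying a mode of a brick with $J_R\subset I_n$. It now carries the child matched to that mode by Lemma 5. All other active sites become frozen. Frozen sites keep their values forever.

Newly frozen values lie outside $I_{n+1}$. A new mode with energy in $I_{n+1}$ is the child of a brick with $J_R\subset I_n$, so it is carried. All four properties are therefore preserved.

Let $\mathcal E_n(r)$ be the value of site $0$. By covariance, site $x$ has value $\mathcal E_n(r+x\alpha)$. Lemma 5 gives
$$\|\mathcal E_{n+1}-\mathcal E_n\|_\infty\lesssim\delta_n. \tag{S7}$$
Hence $\mathcal E_n$ converges uniformly to a function $\mathcal E$, and $\|\mathcal E-\mathcal E_n\|_\infty\lesssim\delta_n$.

The supports of matched modes intersect the same block. So the mode carried by a site at scale $n$ is supported within distance $O(\sum_{m\le n}N_m)$ of it, which is moderate.

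Lemma 6 now gives nested partitions of $\mathbb T$ into $K_n=e^{o(n)}$ half-open arcs. On each arc, $\mathcal E_n$ is a constant or an eigenvalue, of fixed index, of one matrix $\tilde H_\Lambda+\eta X$.

## VI. PROOF OF THE THEOREM

### A. Shape of the band

By the Hellmann-Feynman formula, $|\mathcal E_n'|\le\|v'\|_\infty$ on each arc. So $\mathcal E_n$ is the sum of a Lipschitz function with this constant and a step function.

Let $j_n(r)$ be its jump at $r$. Equation (S7) gives
$$\sum_r|j_{n+1}(r)-j_n(r)|\le2K_{n+1}\|\mathcal E_{n+1}-\mathcal E_n\|_\infty\lesssim\delta_n .$$
The step functions therefore converge in total variation, and the Lipschitz parts converge uniformly. This proves Eq. (2).

Outside the $K_n$ breakpoints of scale $n$, the limiting jumps are $\lesssim\delta_n$. Since $K_{n+1}=e^{o(n)}$, the $k$-th largest jump is $O(k^{-p})$ for every $p$. This proves (i).

### B. The DOS formula

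Let $\Pi$ be the orthogonal projection onto $\operatorname{Ran}\Phi$. By Lemma 4(a), $\|\Pi-\Phi\Phi^*\|\lesssim\delta$.

Divide $I''$ into $O(1/\delta)$ intervals $T$ of length at most $\delta$. Lemma 4(b) gives $\|(1-\Pi)1_T(H)\|\lesssim\delta$. Orthogonality of the spectral projections then yields
$$\|(1-\Pi)1_{I''}(H)\|^2\le\sum_T\|(1-\Pi)1_T(H)\|^2\lesssim\delta. \tag{S8}$$

Let $f$ be continuous and supported in the $\rho$-neighborhood of $I$. Lemma 4(a) and polynomial approximation give $\|f(H)\Phi-\Phi f(D)\|\to0$. Together with (S8), this shows that
$$\|f(H)-\Phi f(D)\Phi^*\|\to0\qquad\text{uniformly in }r.$$

Every mode with $f(\lambda_s)\ne0$ is carried by a site, and $f$ vanishes on frozen values. Write $\phi_{r,x}$ for the mode carried by $x$, and set it to zero at frozen sites. Then
$$\int f\,d\nu=\lim_{n\to\infty}\int\sum_xf\big(\mathcal E_n(r+x\alpha)\big)\,\phi_{r,x}(0)^2\,dr .$$

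By covariance, $\phi_{r,x}(0)^2=\phi_{r+x\alpha,0}(-x)^2$. Change variables in each term and use the normalization of the modes. The right side becomes
$$\lim_{n\to\infty}\int f(\mathcal E_n(r))\,dr=\int f(\mathcal E(r))\,dr .$$
This proves (ii).

### C. Labels of exact eigenstates

**Lemma 7.** Let $\psi$ be a localized state with energy $E\in I$ and $|\psi(y)|\le Ce^{-a|y|}$. There are $n_1$ and $c>0$, depending on $C$ and $a$ but not on $r$ or $E$, with the following property. For every $n\ge n_1$, some brick with $E\in J_R$ has a mode within $e^{-cn}$ of $\pm\psi$.

*Proof.* Implicit constants in this proof may depend on $C$ and $a$. Let $e^{\Gamma}$ bound the one-step transfer matrices and their inverses for energies in $I$.

Normalization and decay force $\psi$ to have an entry of fixed size near the origin. Hence
$$|\psi(y-1)|+|\psi(y)|\ge c_1e^{-\Gamma|y|}\qquad\text{for all }y. \tag{S9}$$
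At the center of a barrier valid at $E$, the left side is $\lesssim\delta^2$ by (S3). For large $n$, all such centers are therefore at least $\gamma n/(2\Gamma)$ from the origin.

Let $R$ be the brick with $0\in C_R$ and $E\in J_R$. Put $\eta=\eta_R$ and $\ell=\lfloor\gamma n/(100\Gamma)\rfloor$. The interval $[-\ell,\ell]$ lies well inside $C_R$.

We need a first-order correction for the tilt. Let $w$ be the mean of $X$ in the normalized restriction of $\psi$ to $[-\ell,\ell]$. Then
$$F=1_{[-\ell,\ell]}(X-w)\psi\qquad\text{satisfies}\qquad\langle\psi,F\rangle=0 .$$
Solve $(H-E)\chi=F$ by recursion, starting from $\chi(y)=0$ for $y\le-\ell$. Summation by parts gives
$$\psi(\ell)\chi(\ell+1)-\psi(\ell+1)\chi(\ell)=\langle\psi,F\rangle=0 .$$
Thus $\chi=b\psi$ on $[\ell,\infty)$ for a constant $b$.

The recursion gives $|\chi|\lesssim e^{2\Gamma\ell}$ on $[-\ell,\ell+1]$. With (S9), we obtain $|b|+\|\chi\|\lesssim e^{3\Gamma\ell}$. In particular, $\eta(|b|+\|\chi\|)$ is exponentially small.

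Set $z=1_{C_R}(\psi-\eta\chi)$, which is exponentially close to $\psi$. Near each end of $C_R$, the vector $\psi-\eta\chi$ is a bounded multiple of $\psi$. Cutting it off therefore costs $\lesssim\delta^2$, as does replacing $v$ by $\tilde v$. Up to these errors,
$$(A_R-E-\eta w)z=\eta\,1_{C_R\setminus[-\ell,\ell]}(X-w)\psi-\eta^2\,1_{C_R}(X-w)\chi .$$
Consequently,
$$\|(A_R-E-\eta w)z\|\lesssim\delta\big(e^{-a\ell}+\delta e^{3\Gamma\ell}\big).$$

The bracket is exponentially small, while the levels of $A_R$ are at least $\delta$ apart. So $z$ is exponentially close to a single eigenvector of $A_R$. Its eigenvalue is within $\lesssim\delta$ of $E\in J_R$. Since eigenvalues avoid the endpoints of $J_R$ by $g/4$, this eigenvector is a mode. ∎

For $n\ge n_1$, let $\phi_n$ be the mode given by Lemma 7. Its window contains $E\in I$, so the window lies in $I_n$ and the mode is carried by a site.

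After increasing $n_1$, the squared overlap of $\phi_n$ and $\phi_{n+1}$ exceeds $2/3$. Lemma 5 therefore matches them. One and the same site carries $\phi_n$ for all $n\ge n_1$, and we define $x(\psi)$ to be that site.

The energies of these modes converge to $E$, which proves Eq. (4). By Lemma 4(a), no other site carries modes converging to $\pm\psi$. The modes of one site cannot converge to two different states, so labels are distinct.

Finally, $|x(\psi)|$ is bounded in terms of $n_1$, by Sec. V B. Covariance handles an arbitrary center $y_0$. This proves (iii).

### D. Completeness

Let $\Omega_*$ be the set of $r$ for which site $0$ is a label. Equivalently, $\mathcal E(r)\in I$ and the modes carried by site $0$ converge, up to sign, to an exponentially decaying vector. So $\Omega_*$ is a Borel subset of $\mathcal E^{-1}(I)$.

Apply the change of variables of Sec. VI B to the limiting vectors, as in Refs. [4,5]. It gives
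$$|\Omega_*|=\int\sum_\psi\psi(0)^2\,dr,$$
where the sum runs over the localized states of $H_r$ with energy in $I$.

Under the hypothesis of (iv), the right side is $\nu(I)$. By (ii), this equals $|\mathcal E^{-1}(I)|$. Hence $\mathcal E^{-1}(I)\setminus\Omega_*$ is a null set. Removing all its translates by multiples of $\alpha$ proves (iv).

### E. Finite matrices

Given $\varepsilon$, take $n$ with $\delta_n$ comparable to $\varepsilon^2$. Moderate quantities are then $\varepsilon^{-o(1)}$. The first claim of (v) follows from the end of Sec. V B.

Now let $I\supset\Sigma$. Equation (S8) gives $\|1-\Pi\|<1$, so $\Pi=1$. By (S4), all mode energies are within $\lesssim\delta$ of $\Sigma$, so every mode is carried.

The phases at which site $0$ is frozen form a finite union of half-open arcs, on which $\mathcal E\notin I$. This set is null by (ii), and hence empty.

The columns of $\Phi$ are therefore indexed by the sites, and $\Phi$ has moderate bandwidth. Lemma 4(a) and (S7) give Eq. (5). The same facts show that $\mathcal E$ takes values in $\Sigma$, and (ii) shows that these values are dense. This completes the proof of the Theorem. ∎

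## VII. THE HYBRID BAND STRUCTURE

We prove the Corollary. If $L$ is positive everywhere, apply the Theorem with $I\supset\Sigma$. Otherwise, let $U$ be the open set $\{L>0\}$.

Apply the Theorem to every compact interval in $U$ with rational endpoints. This gives countably many functions of bounded variation. By the coarea formula, almost every energy $e$ has the following property: for each of these functions, the sublevel set below $e$ is a finite union of arcs up to a null set.

Tile $U$ by countably many disjoint half-open intervals $T_m$ that have such endpoints and compact closures in $U$. For each $m$, choose one of the functions, $\mathcal E^{(m)}$, whose interval contains $T_m$.

Up to a null set, $\Omega_m=(\mathcal E^{(m)})^{-1}(T_m)$ is a finite union of arcs of total length $\nu(T_m)$. By (iii) and (iv), for almost every $r$ the values of $\mathcal E^{(m)}$ at the orbit points in $\Omega_m$ list the eigenvalues in $T_m$ once each.

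Any finite collection of the $T_m$ misses a neighborhood of a zero of $L$. Such a zero belongs to $\Sigma=\operatorname{supp}\nu$. Hence $\sum_{m\le M}|\Omega_m|<1$ for every $M$.

We can therefore place the sets $\Omega_m$ in the zone one after another. At each step, the unused part is a finite union of arcs and is strictly longer than $\Omega_m$. Cut $\Omega_m$ into finitely many sufficiently short arcs. Since the multiples of $\alpha$ are dense, these arcs can be translated by such multiples to disjoint positions in the unused part.

Translate the values of $\mathcal E^{(m)}$ along with the arcs. This changes the site labels but leaves the list of energies on each orbit unchanged. The union of the placed arcs is the required set $\Omega$, and $|\Omega|=\sum_m\nu(T_m)=\nu(U)$. ∎
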